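\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Ha}{\mathcal H}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill{\it QED}\medskip}

\begin{document}
\title{Large Data Relaxation in Stellar Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove nonlinear relaxation for the spherically symmetric gravitational
Vlasov-Poisson system. The reference states are Eddington's anisotropic
isothermal models, which are self-gravitating and have infinite mass. Every
datum with finite entropy relative to such a state and a Gaussian upper bound
launches a global solution. In any time interval of length $T$ its field is
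stationary to any prescribed accuracy, except on a set of measure
$O((\log T)^C)$, and outside a thin set of times it approaches the fields of
steady states. Neither smallness nor smoothness is assumed. In particular,
every spherical galaxy relaxes once it is placed in an arbitrarily tenuous
halo of this type.
\end{abstract}

\section{Introduction}

In the Newtonian mean field description of a stellar system, the phase space
density $f=f(t,x,v)\ge0$ of the stars and their potential $U$ satisfy
\begin{equation}\label{vp}
\partial_tf+v\cdot\nabla_xf-\nabla U\cdot\nabla_vf=0,\qquad
\Delta U=4\pi\rho,\qquad \rho=\int f\,dv ,
\end{equation}
where $t\in\R$ and $x,v\in\R^3$. We work in spherical symmetry,
$f(t,Ax,Av)=f(t,x,v)$ for $A\in{\rm SO}(3)$, and write
\[
r=|x|,\qquad w=\frac{x\cdot v}{r},\qquad L=|x\times v|^2,\qquad
B_R=\{|x|\le R\}.
\]
Guo and Rein \cite{GR} constructed steady states of (\ref{vp}) by minimizing
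energy-Casimir functionals whose Casimir part depends on $L$, and they deduced
stability against symmetric perturbations. Such a result keeps a perturbed
galaxy near equilibrium, but it does not say whether the galaxy settles down.
Lynden-Bell \cite{LB1,LB2} argued that it should, even from data far from
equilibrium. This expectation is the main reason why galaxies are modelled by
steady states.

We prove a form of it for the states
\begin{equation}\label{f0}
f_0=a\,e^{-E}\chi(L),\qquad E=\frac12|v|^2+U_0(x),\qquad a>0,
\end{equation}
where $U_0$ is the potential generated by $f_0$ and $\chi$ is integrable. For
$\chi(L)=(2\pi)^{-3/2}e^{-L/2}$ these are, up to scaling, all of Eddington's
models \cite{E}. Their density behaves like $1/(r^2\log r)$ at infinity, and
all their orbits are bound. The distance used in \cite{GR} becomes the relative
entropy
\[
d(f)=\iint\eta(f,f_0)\,dv\,dx,\qquad \eta(s,b)=s\log\frac sb-s+b,
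\]
and the energy-Casimir functional becomes
\[
\D(f)=d(f)-\frac1{8\pi}\|\nabla\phi_f\|_2^2 .
\]
Here $\phi_f$ is the potential of $f-f_0$ which vanishes at infinity, so that
$U=U_0+\phi_f$. We measure how far a solution is from being stationary by
\begin{equation}\label{omega}
\omega(t)=\sup_{0\le s\le1}\Bigl(\|U(t+s)-U(t)\|_\infty
+\|\nabla U(t+s)-\nabla U(t)\|_2\Bigr).
\end{equation}
Let $a>0$ be arbitrary, and take any symmetric datum with $d<\infty$ which is
bounded by a multiple of $e^{-|v|^2/2}\chi(L)$. We show that the solution is
global, and that for every $\epsilon>0$
\begin{equation}\label{main}
\bigl|\{t\in[t_0,t_0+T]\mid\omega(t)>\epsilon\}\bigr|
\le C_\epsilon(\log T)^{C_\epsilon},\qquad t_0\in\R,\ T\ge3 .
\end{equation}
As $t\to\infty$ outside a set which has measure $O(T^\delta)$ in $[0,T]$ for
every $\delta>0$, the mass current tends to zero, and the potential and the
density approach those of steady states. The result covers $f_0+g$ for every
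bounded, compactly supported, symmetric $g\ge0$. For small $a$ this is an
arbitrary galaxy inside a tenuous halo, and we show that a galaxy of negative
energy survives its relaxation.

The result has limits. The proof needs both the symmetry and the infinite mass
of $f_0$, so it says nothing about isolated galaxies of finite mass. We do not
remove the exceptional times, and we do not show that the limiting steady state
is unique. For $f$ itself we obtain convergence only of time averages.

The paper is organized as follows. In the next section we show that $\D$
controls $d$ for data of any size. This is possible because the integrability
of $\chi$ makes the problem effectively one-dimensional. In the third section
we deduce global existence and uniform bounds. These give
\begin{equation}\label{key0}
\bigl\|\sqrt{f_0\circ Z(t_+)}-\sqrt{f_0\circ Z(t_-)}\,\bigr\|_2\le C
\quad\mbox{for all times }t_\pm ,
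\end{equation}
where $Z$ is the characteristic flow. Thus the total change of the particle
energies over any period of time is bounded. The fourth section shows that a
fast star which crosses the central region gains an amount of energy given by
a line integral of $\partial_tU$. These integrals determine $\partial_tU$, so
each oscillation changes the energies of a definite mass of fast stars. Since
$U_0$ grows only like $\log\log r$, a speed of order $\sqrt{\log\log T}$ keeps
such stars from returning for a time $T$. In the fifth section we add up these
contributions in (\ref{key0}) and obtain (\ref{main}). The last section treats
a galaxy in a tenuous halo.

We end the introduction with the related literature. Orbital stability was
extended to general decreasing steady states of compact support in
\cite{LMR1,LMR2}. Damping near self-gravitating states has been studied for
the linearized system. Criteria for undamped modes are given in \cite{HRS,Ku}.
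For small shells around a point mass, \cite{HRSS} proves a dichotomy between
oscillation and decay of $\partial_t\nabla U$ in the time mean, and \cite{HS}
proves decay rates. The closest nonlinear result is \cite{CL}: in an external
Kepler potential, small regular data of size $\epsilon$ phase mix up to time
$\epsilon^{-1}(\log\epsilon)^{-2}$. See \cite{FRS} for the HMF model. Nonlinear
Landau damping holds for small analytic perturbations of stable homogeneous
states on the torus \cite{MV}, and it fails there in low regularity \cite{LZ}.
Isolated galaxies can pulsate forever, as Kurth's solutions \cite{K} show; see
\cite{RR} for numerical evidence. We know of no earlier nonlinear relaxation
theorem, valid for unbounded times, for states of (\ref{vp}) held together by
their own gravity. Existence of solutions with infinite mass is studied in
\cite{CM}.

Three of our ingredients have clear precedents. The velocity bound in
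Theorem~\ref{global} is a variant of the arguments of Batt and Horst
\cite{B,H}. That fast classical scattering yields the X-ray transform is known
from inverse scattering \cite{N}. The picture of a halo as an absorbing medium
underlies the theory of dynamical friction, cf.\ \cite{NT}.

\section{Preliminaries; a Lower Bound for $\D$}

{\bf Assumptions on $\chi$:} The function $\chi$ is continuous and bounded on
$[0,\infty[$, and
\begin{itemize}
\item[(H1)] $\sqrt{2\pi^3}\int_0^\infty\chi(L)\,dL=1$,
\item[(H2)] $\chi(L)\ge c_0e^{-L/c_0}$ for some $c_0>0$.
\end{itemize}
On symmetric functions $dv=\pi r^{-2}dw\,dL$. Hence for every $\gamma>0$,
\begin{equation}\label{gauss}
\int e^{-\gamma|v|^2}\chi(L)\,dv\le C_\gamma\min\{1,r^{-2}\}.
\end{equation}
For symmetric $f\ge0$ we put
\[
\lambda_f(r)=4\pi r^2\rho_f(r)=4\pi^2\iint f\,dw\,dL,\qquad
m_f(r)=\int_0^r\lambda_f .
\]
The index $0$ refers to $f_0$, and $\xi(r)=1/(r\log(2+r))$.

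\begin{lemma}\label{steady}
For every $a>0$ there is a steady state of the form (\ref{f0}) with
$U_0(0)=0$. It satisfies $U_0\ge0$, $\lambda_0\le4\pi a$, and
\[
C^{-1}\log(2+r)\le e^{U_0(r)}\le C\log(2+r),\qquad 0\le U_0'\le C\xi .
\]
In particular $\lambda_0(r)\to0$ as $r\to\infty$.
\end{lemma}

\pf Let $k(r)=\int e^{-|v|^2/2}\chi(L)\,dv$. This function is continuous and
bounded, and
\[
r^2k(r)=\sqrt{2\pi^3}\int_0^\infty e^{-L/(2r^2)}\chi(L)\,dL
\]
increases to $1$. We have to solve $U_0'=m_0/r^2$,
$m_0'=4\pi a\,r^2k\,e^{-U_0}$ with $U_0(0)=m_0(0)=0$. A local solution exists
by contraction, and it is global because $U_0$ increases. Thus
$\lambda_0\le4\pi a$ and $u:=m_0/r\in[0,4\pi a]$. Moreover,
\[
r\,\frac d{dr}e^{U_0+u}=4\pi a\,r^2k\,e^u ,
\]
which lies between two positive constants for $r\ge1$. This gives the bounds
on $e^{U_0}$. Therefore $\lambda_0\le C/\log(2+r)$ and
$m_0\le Cr/\log(2+r)$.\qed

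We use three elementary inequalities. For $s\ge0$, $b>0$ and $\beta\ge0$,
\begin{align}
\beta s&\le\eta(s,b)+b\,(e^\beta-1),\label{leg1}\\
\beta|s-b|&\le\eta(s,b)+\tfrac12\,b\,\beta^2e^\beta,\label{leg2}\\
(\sqrt s-\sqrt b)^2&\le\eta(s,b).\label{hell}
\end{align}
The first is Young's inequality and holds for all real $\beta$. The second
follows by applying it to $\pm\beta$. The third follows from
$\log y\ge1-1/y$ with $y=\sqrt{s/b}$. For $N>0$ let
\[
\F_N=\{f\mbox{ measurable and symmetric}\mid 0\le f\le N\chi(L),\ d(f)<\infty\}.
\]
For $f\in\F_N$ we define
$\phi_f(r)=-\int_r^\infty(m_f-m_0)(s)\,s^{-2}ds$ and $U_f=U_0+\phi_f$. The
next lemma shows that the integral converges.

\begin{lemma}\label{lower}
For every $\kappa>0$ there is $C_\kappa\ge0$, depending also on $a,\chi,N$,
such that for all $f\in\F_N$
\[
\frac1{16\pi}\|\nabla\phi_f\|_2^2\le\int_0^\infty(\lambda_f-\lambda_0)^2dr
\le\kappa\,d(f)+C_\kappa .
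\]
There is $a_0(\kappa,N)>0$ such that $C_\kappa=0$ is allowed if
$a\le a_0(\kappa,N)$. In particular,
\[
\D(f)\ge\tfrac12\,d(f)-2C_{1/4}.
\]
\end{lemma}

\pf Since $\|\nabla\phi_f\|_2^2=4\pi\int(m_f-m_0)^2r^{-2}dr$, the first
inequality is Hardy's. To prove the second, fix $r$ and put
\[
\lambda=\lambda_f(r),\qquad e=4\pi^2\iint\eta(f,f_0)\,dw\,dL,\qquad
p=4\pi^2\iint w^2f\,dw\,dL .
\]
Then $d(f)=\int e\,dr$. Splitting at $|w|=W$ and using (H1) gives
$\lambda\le CNW+p/W^2$, so that $\lambda^3\le CN^2p$. By (\ref{leg1}) with
$\beta=w^2/4$ we have $p\le4e+4\sqrt2\,\lambda_0$. Hence
\begin{equation}\label{cubic}
\lambda^3\le C_N(e+\lambda_0),
\end{equation}
with $C_N$ independent of $a$. Choose $\Lambda\ge1$ with $\Lambda^3\ge2C_N$
and $2C_N/\Lambda\le\kappa$. For every $r$,
\begin{equation}\label{near}
(\lambda-\lambda_0)^2\le\lambda_0^2+\Lambda^2+\lambda^3/\Lambda\le\kappa e+C .
\end{equation}

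Now suppose that $\lambda_0(r)\le\delta<e^{-2}$. Jensen's inequality gives
$e\ge\eta(\lambda,\lambda_0)$. There are three cases.
\begin{itemize}
\item If $\lambda\ge\Lambda$, then (\ref{cubic}) gives $\lambda^3\le2C_Ne$,
so $(\lambda-\lambda_0)^2\le\lambda^2\le\kappa e$.
\item If $\sqrt\delta\le\lambda\le\Lambda$, then
$e\ge\lambda(\frac12|\log\delta|-1)$, so
$(\lambda-\lambda_0)^2\le\Lambda e/(\frac12|\log\delta|-1)$.
\item If $\lambda\le\sqrt\delta$, then (\ref{hell}) gives
$(\lambda-\lambda_0)^2\le4\sqrt\delta\,e$.
\end{itemize}
For sufficiently small $\delta=\delta(\kappa,N)$ we get
$(\lambda-\lambda_0)^2\le\kappa e$ in all three cases. By Lemma~\ref{steady}
the set $\{\lambda_0>\delta\}$ is bounded, and it is empty if
$4\pi a\le\delta$. We use (\ref{near}) on this set and integrate in $r$.\qed

The quantity
\[
P_f(r)=\int_{|x|\ge r}\int\frac{w}{|x|^2}\,f\,dv\,dx
\]
will turn out to be the time derivative of the potential.

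\begin{lemma}\label{bounds}
Let $f\in\F_N$ and $d(f)\le K$. The following estimates hold with constants
which depend only on $a,\chi,N,K$ and on the indicated radii.
\begin{itemize}
\item[(a)] $\int_{B_R}\int|v|^2f\,dv\,dx\le C(1+R)$.
\item[(b)] $|\phi_f|\le C(1+r)^{-1/2}$,\ \ $|\nabla\phi_f|\le Cr^{-4/5}$,\ \
$|\nabla U_f|\le C\min\{r^{-4/5},\xi(r)\}$.
\item[(c)] $|P_f(r)|\le C_{r_0}r^{-3/2}$ for $r\ge r_0>0$.
\item[(d)] $|P_f(r)-P_f(r')|\le C_{r_0,R}|r-r'|^{1/5}$ for $r,r'\in[r_0,R]$.
\end{itemize}
\end{lemma}

\pf Part (a) follows from (\ref{leg1}) with $\beta=|v|^2/4$ and
(\ref{gauss}). As $f$ is bounded, (a) and the usual splitting of the velocity
integral bound $\rho_f$ in $L^{5/3}(B_1)$. Thus $m_f\le Cr^{6/5}$ for
$r\le1$. Lemma~\ref{lower} gives $|m_f-m_0|\le C\sqrt r$ for all $r$.
Together with Lemma~\ref{steady} this proves (b).

For (c), apply (\ref{leg2}) on $\{|x|\ge r\}$ with
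$\beta=r^{3/2}|v|/|x|^2\le r_0^{-1/2}|v|$. Since $f_0$ is even in $w$,
(\ref{gauss}) yields
\[
r^{3/2}|P_f(r)|\le\int_{|x|\ge r}\int\beta\,|f-f_0|\,dv\,dx
\le K+C_{r_0}\,r^3\int_r^\infty s^{-4}ds\le C_{r_0}.
\]
Finally, splitting at $|v|=W$ and using (a),
\[
|P_f(r)-P_f(r')|\le C_{r_0,R}\bigl(W^4|r-r'|+W^{-1}\bigr).
\]
The choice $W=|r-r'|^{-1/5}$ gives (d).\qed

\section{Global Solutions}

We call a measurable, symmetric function $\mathring f$ {\em admissible} if
for some $N>0$
\begin{equation}\label{adm}
0\le\mathring f\le N e^{-|v|^2/2}\chi(L),\qquad d(\mathring f)<\infty .
\end{equation}
Let $m(t,r)$ be continuous with $m(t,0)=0$, and suppose that
\begin{equation}\label{class}
0\le\partial_rm\le A\min\{r^2,1\}
\end{equation}
with some $A$ on each compact time interval. The field $m\,x/r^3$ is then
bounded by $A$ and Lipschitz in $x$. The characteristic flow
$Z(t)=(X,\dot X)(t)$ of $\ddot X=-m(t,|X|)X/|X|^3$, with $Z(0)={\rm id}$,
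preserves Lebesgue measure and $L$. We say that $f$ is a {\em solution} with
datum $\mathring f$ if, for such an $m$, we have $f(t)\circ Z(t)=\mathring f$
and $m_{f(t)}=m(t,\cdot)$. A solution satisfies (\ref{vp}) in the sense of
distributions.

\begin{lemma}\label{local}
Every admissible datum launches a unique local solution. It can be continued
as long as $Q(t):=\sup_{x,v}|\dot X(t)-\dot X(0)|$ stays bounded.
\end{lemma}

\pf Consider, more generally, a datum which is bounded by
$N\chi(L)\exp(-\frac12(|v|-Q)_+^2)$. Let $m$ satisfy (\ref{class}) on
$[-T,T]$ with $AT\le1$. The transported function obeys the same bound with
$Q+1$ in place of $Q$. By (\ref{gauss}) its mass function $\tilde m$ satisfies
(\ref{class}) for a suitable $A=A(N,Q)$, which we now fix. The mass flux is
bounded, so $\tilde m$ is Lipschitz in $t$.

The functions $m$ under consideration form a complete metric space with the
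distance $\delta=\sup|m_1-m_2|/r^2$. Two of their flows differ by at most
$\sigma=C_AT\delta$. A star which lies in $B_r$ for only one of the two flows
is within distance $\sigma$ of $\partial B_r$. Hence
$|\tilde m_1-\tilde m_2|\le8Ar^2\sigma$ for $r\ge\sigma$. For $r\le\sigma$ the
same bound follows from $\tilde m_i\le Ar^3$. So $m\mapsto\tilde m$ is a
contraction for small $T=T(N,Q)$. This gives existence, uniqueness and the
continuation criterion.\qed

For a solution we write $\phi(t)=\phi_{f(t)}$ and $U=U_0+\phi$.

\begin{lemma}\label{cons}
Along a solution with datum (\ref{adm}), $f(t)\in\F_N$ and $\D(f(t))$ is
constant. For $r>0$ the function $\phi$ is $C^1$ in $(t,r)$, with
$\partial_t\phi(t,r)=P_{f(t)}(r)$.
\end{lemma}

\pf We work on a compact time interval, where
$f,f_0\le Ce^{-|v|^2/3}\chi(L)$. Conservation of $L$ gives $f\le N\chi(L)$.
The continuity equation reads
\[
\partial_tm=-4\pi r^2\int wf\,dv ,
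\]
so $|\partial_tm|\le C\min\{r^2,1\}$ by (\ref{gauss}). Applying
Lemma~\ref{lower} at $t=0$, we find $|m-m_0|\le C\min\{r^3,\sqrt r\}$. Thus
$\phi$ is defined and $|\partial_r\phi|\le C\min\{r,r^{-3/2}\}$. The formula
for $\partial_t\phi$ follows. Its right hand side is continuous, because $f$
is continuous in time with values in $L^1_{\rm loc}$ and obeys the Gaussian
bound. Similarly,
\begin{equation}\label{dfield}
\frac d{dt}\,\frac1{8\pi}\|\nabla\phi\|_2^2
=\int_0^\infty\frac{(m-m_0)\,\partial_tm}{r^2}\,dr
=-\iint w\,\partial_r\phi\,f\,dv\,dx .
\end{equation}

Along characteristics $\dot E=-w\,\partial_r\phi$. Let $h$ be transported by
the flow, with $h(0)=\mathring h$ admissible. Then
\[
\frac d{dt}\,\eta(\mathring h,f_0\circ Z)=(\mathring h-f_0\circ Z)\,\dot E .
\]
By the bounds above, the right hand side is absolutely integrable over phase
space and time. Since $f_0$ is even in $w$, we obtain $d(h(t))<\infty$ and
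\begin{equation}\label{dent}
\frac d{dt}\,d(h)=-\iint w\,\partial_r\phi\,h\,dv\,dx .
\end{equation}
It remains to take $h=f$ and compare with (\ref{dfield}).\qed

\begin{theorem}\label{global}
Let $a>0$ and let $\mathring f$ satisfy (\ref{adm}). The solution exists for
all $t\in\R$, and
\[
d(f(t))\le K:=2\,d(\mathring f)+4C_{1/4},\qquad t\in\R .
\]
If $a\le a_0(1/4,N)$, then $d(f(t))\le2\,d(\mathring f)$.
\end{theorem}

\pf The estimates follow from Lemmas~\ref{lower} and~\ref{cons}, since
$\D\le d$. Hence Lemma~\ref{bounds} holds uniformly on the interval of
existence. Let $y$ be a Cartesian component of a characteristic $X$. Then
\[
|\ddot y|\le C+C|y|^{-4/5}{\bf 1}_{\{|y|\le1\}} .
\]
On a time interval where $|\dot y|\ge1$, the function $y$ is monotone and
$dt\le|dy|$. On such a subinterval of $[0,t]$, $\dot y$ therefore changes by
at most $C(1+|t|)$. If $|\dot y|\ge1$ fails somewhere in $[0,t]$, it follows
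that both $|\dot y(0)|$ and $|\dot y(t)|$ are at most $1+C(1+|t|)$. In either
case $Q(t)\le C(1+|t|)$, and Lemma~\ref{local} applies.\qed

Since $f(t)\circ Z(t)=\mathring f$, inequality (\ref{hell}) gives
$\|\sqrt{\mathring f}-\sqrt{f_0\circ Z(t)}\|_2^2\le K$ for every $t$. Hence
\begin{equation}\label{key}
\iint\Bigl(\sqrt{f_0\circ Z(t_+)}-\sqrt{f_0\circ Z(t_-)}\Bigr)^2dv\,dx\le4K,
\qquad t_+,t_-\in\R .
\end{equation}

\section{Fast Stars}

We fix a solution as in Theorem~\ref{global}. Constants may depend on
$a,\chi,N,K$, but never on time. By Lemmas~\ref{bounds} and~\ref{cons}, all
the increments
\begin{equation}\label{psi}
\psi=\phi(\tau+\vartheta)-\phi(\tau),\qquad\tau\in\R,\ 0\le\vartheta\le1,
\end{equation}
belong to a set of the form
\[
\K=\bigl\{\psi\in C([0,\infty[)\cap W^{1,1}_{\rm loc}\ \big|\
|\psi|\le C_*(1+r)^{-3/2},\ |\psi'|\le C_*r^{-4/5}\bigr\}.
\]
This set is compact in the supremum norm. The integral of $\psi\in\K$ along a
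line at distance $b$ from the origin is
\[
\A\psi(b)=\int_\R\psi\bigl(\sqrt{b^2+s^2}\bigr)\,ds
=2\int_b^\infty\frac{\psi(r)\,r\,dr}{\sqrt{r^2-b^2}} .
\]

\begin{lemma}\label{abel}
For every $\epsilon'>0$ there are $0<b_0<B$ and $\gamma>0$ such that
\[
\psi\in\K,\ \|\psi\|_\infty\ge\epsilon'\quad\Longrightarrow\quad
\int_{b_0}^B|\A\psi(b)|^2\,b\,db\ge\gamma .
\]
\end{lemma}

\pf Otherwise there are $\psi_n\in\K$ with $\|\psi_n\|_\infty\ge\epsilon'$
and $\int_{1/n}^n|\A\psi_n|^2b\,db\le1/n$. A subsequence converges uniformly
to some $\psi\in\K$ with $\psi\ne0$. By dominated convergence $\A\psi=0$. For
$0<s<r$ we have
\[
\int_s^r\frac{db}{b\sqrt{b^2-s^2}\sqrt{r^2-b^2}}=\frac\pi{2sr},
\]
so Fubini's theorem gives
\[
0=\int_s^\infty\frac{\A\psi(b)\,db}{b\sqrt{b^2-s^2}}
=\frac\pi s\int_s^\infty\psi(r)\,dr,\qquad s>0 .
\]
Thus $\psi=0$, a contradiction.\qed

From now on constants may also depend on $b_0$ and $B$. For $V>0$ we define
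the beam
\[
\Omega=\bigl\{(y-\theta v,v)\ \big|\ V\le|v|\le2V,\ y\cdot v=0,\
b_0\le|y|\le B,\ 0\le\theta\le1\bigr\}.
\]
On $\Omega$ we have $dx\,dv=|v|\,dy\,d\theta\,dv$, where $dy$ is the area
element of $v^\perp$, and $L=|y|^2|v|^2\le4B^2V^2$. Given $\tau\in\R$ and a
point of $\Omega$, let $X$ be the characteristic which passes through this
point at time $\tau$. We put
\[
t_*=\tau+\theta,\qquad Y(t)=y+(t-t_*)v .
\]

\begin{lemma}\label{traj}
There is $C_1>0$ such that the following holds for
$V=(C_1\log\log T)^{1/2}$ and all sufficiently large $T$, uniformly in $\tau$
and on $\Omega$.
\begin{itemize}
\item[(a)] For $|t-\tau|\le2$ we have $|X(t)-Y(t)|\le CV^{-1}\log V$.
\item[(b)] For $|t-\tau|\le2T$ we have $|X(t)|\ge c\,(1+V|t-t_*|)$ with some
$c>0$, and $E(X(t),\dot X(t))\le CV^2$.
\end{itemize}
\end{lemma}

\pf We have $|Y|\ge\max\{b_0,V|t-t_*|\}$. As long as $|X-Y|\le b_0/2$ it
follows that $|X|\ge|Y|/2$, and so $|\ddot X|\le C/|Y|$ by
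Lemma~\ref{bounds}~(b). Since
\[
\int_{|t-\tau|\le2}\frac{dt}{|Y(t)|}\le CV^{-1}\log V ,
\]
a continuity argument gives $|X-Y|+|\dot X-v|\le CV^{-1}\log V$ for
$|t-\tau|\le2$ and large $V$. This proves (a), and the lower bound in (b) for
these times.

Let $\sigma=X\cdot v/|v|$ and $\tau+2\le t\le\tau+2T$. At $t=\tau+2$ we have
$\sigma\ge V(t-t_*)/2$. As long as $|\dot X-v|\le V/2$ we have
$\dot\sigma\ge V/2$, and hence $|X|\ge\sigma\ge V(t-t_*)/2$. Because $\xi$
decreases,
\[
|\dot X(t)-v|\le1+C\int_1^{3T}\xi(Vs/2)\,ds\le1+\frac{C_2\log\log T}V ,
\]
where $C_2$ does not depend on $V\in[4,T]$. For $C_1=4C_2$ the right hand side
equals $1+V/4<V/2$. So the estimates persist up to $t=\tau+2T$. The same
argument works for $t\le\tau-2$. Finally $|\dot X|\le3V$ and $|X|\le CVT$, so
Lemma~\ref{steady} gives $E\le\frac92V^2+\log\log T+C\le CV^2$.\qed

We keep this choice of $V$. For $t_0\in\R$ and $\tau\in[t_0,t_0+T]$ we put
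\[
t_-=t_0-T,\qquad t_+=t_0+2T,\qquad
G(y,\theta,v)=E(X,\dot X)(t_+)-E(X,\dot X)(t_-).
\]

\begin{lemma}\label{gain}
With $\psi$ as in (\ref{psi}),
\[
|v|\int_0^\vartheta G(y,\theta,v)\,d\theta=\A\psi(|y|)+o(1)
\quad\mbox{as }T\to\infty,
\]
uniformly in $t_0,\tau,\vartheta,y,v$.
\end{lemma}

\pf Along characteristics $\frac d{dt}(E+\phi)=\partial_t\phi$, so
\[
G=\int_{t_-}^{t_+}\partial_t\phi(t,X(t))\,dt
-\Bigl[\phi(t,X(t))\Bigr]_{t_-}^{t_+}.
\]
We have $|t_\pm-\tau|\le2T$ and $|t_\pm-t_*|\ge T-1$. By
Lemmas~\ref{bounds}~(b) and~\ref{traj}~(b), the boundary terms contribute
$O((V/T)^{1/2})=o(1)$ to $|v|G$.

Fix $S\ge1$ and let $T$ be so large that $V\ge S$. By Lemma~\ref{bounds}~(c),
the times with $|t-t_*|\ge S/|v|$ contribute at most
\[
CV\int_{S/(2V)}^\infty(1+Vs)^{-3/2}ds\le CS^{-1/2}
\]
to $|v|G$. For the remaining times $|t-\tau|\le2$, and both $|X|$ and $|Y|$
lie in $[b_0/2,B+S+1]$. By Lemmas~\ref{bounds}~(d) and~\ref{traj}~(a),
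replacing $X$ by $Y$ there changes $|v|G$ by at most
$C_S(V^{-1}\log V)^{1/5}$. With $r_s=\sqrt{|y|^2+s^2}$ we arrive at
\[
|v|\,G=\int_{-S}^S\partial_t\phi\bigl(\tau+\theta+s/|v|,r_s\bigr)\,ds
+O(S^{-1/2})+o(1).
\]
Now integrate over $\theta\in[0,\vartheta]$. Since $\partial_t\phi$ is bounded
for $r\ge b_0$,
\[
\int_0^\vartheta\partial_t\phi\bigl(\tau+\theta+s/|v|,r_s\bigr)\,d\theta
=\psi(r_s)+O(S/V),\qquad|s|\le S .
\]
Moreover $\int_{|s|\ge S}|\psi(r_s)|\,ds\le CS^{-1/2}$. The claim follows on
letting first $T\to\infty$ and then $S\to\infty$.\qed

\section{Relaxation}

We can now prove the main estimate. Recall the definition (\ref{omega}) of
$\omega$.

\begin{theorem}\label{count}
Let $a>0$, let $\mathring f$ satisfy (\ref{adm}), and let $\epsilon>0$. There
is a constant $C_\epsilon$, depending only on $\epsilon,a,\chi,N$ and
$d(\mathring f)$, such that for all $t_0\in\R$ and $T\ge3$ the set
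\[
\{t\in[t_0,t_0+T]\mid\omega(t)>\epsilon\}
\]
can be covered by at most $C_\epsilon(\log T)^{C_\epsilon}$ intervals of
length one.
\end{theorem}

\pf After enlarging $C_\epsilon$ we may assume that $T$ is large.

{\em Reduction to the supremum norm.} Let $\psi$ be as in (\ref{psi}). An
integration by parts and Lemma~\ref{lower} give
\[
\|\nabla\psi\|_2^2
=-4\pi\int_0^\infty\psi\,
\bigl(\lambda_{f(\tau+\vartheta)}-\lambda_{f(\tau)}\bigr)\,dr
\le C\Bigl(\int_0^\infty\psi^2dr\Bigr)^{1/2}\le C\|\psi\|_\infty^{1/2}.
\]
The boundary term vanishes because $\psi=O(r^{-3/2})$ and
$r^2\psi'=O(\sqrt r)$. Hence there is $\epsilon'>0$ with the following
property: whenever $\omega(\tau)>\epsilon$, there is $\vartheta\in[0,1]$ with
$\|\psi\|_\infty\ge\epsilon'$. We choose $b_0,B,\gamma$ by Lemma~\ref{abel}
and $V$ by Lemma~\ref{traj}.

{\em The contribution of one oscillation.} Let $\tau\in[t_0,t_0+T]$ with
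$\omega(\tau)>\epsilon$. By Lemma~\ref{gain} and the Cauchy-Schwarz
inequality,
\[
|v|^2\int_0^1G^2d\theta\ge\tfrac12|\A\psi(|y|)|^2-o(1).
\]
For large $T$, Lemma~\ref{abel} therefore yields
\[
\iint_\Omega G^2\,dx\,dv\ge(\pi\gamma-o(1))\int_{V\le|v|\le2V}\frac{dv}{|v|}\ge1 .
\]
Let $E_\pm$ be the values of $E$ at the times $t_\pm$ on a characteristic of
the beam. By Lemma~\ref{traj}~(b), (H2), and $L\le4B^2V^2$,
\[
a\,\chi(L)\bigl(e^{-E_+/2}-e^{-E_-/2}\bigr)^2
\ge\tfrac14\,a\,\chi(L)\,e^{-\max\{E_+,E_-\}}G^2\ge e^{-CV^2}G^2 .
\]
The flow preserves measure. So the set $\Omega_\tau=Z(\tau)^{-1}\Omega$
contributes at least $e^{-CV^2}$ to the integral in (\ref{key}).

{\em Summation.} Let $\tau,\tau'\in[t_0,t_0+T]$ with $|\tau-\tau'|\ge2$. We
claim that $\Omega_\tau$ and $\Omega_{\tau'}$ are disjoint. A common
characteristic would have two times $t_*$ and $t_*'$ with $|t_*-t_*'|\ge1$.
Lemma~\ref{traj}~(a) for $\tau'$ gives $|X(t_*')|\le B+1$, while
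Lemma~\ref{traj}~(b) for $\tau$ gives $|X(t_*')|\ge cV$. This is impossible
for large $T$.

Consequently, if $\omega>\epsilon$ at $n$ points of $[t_0,t_0+T]$ with mutual
distances at least $2$, then (\ref{key}) implies
\[
n\le4Ke^{CV^2}=4K(\log T)^{CC_1}.
\]
The intervals of length $4$ centred at the points of a maximal such family
cover the set in question.\qed

In particular, if the field of such a solution is periodic in time, then it is
static. We next identify the limits. Let $j=\int vf\,dv$ be the mass current,
so that $\partial_t\nabla U=-4\pi j$ by symmetry. By a steady state we mean a
time independent distributional solution of (\ref{vp}).

\begin{theorem}\label{relax}
Let $a>0$ and let $\mathring f$ satisfy (\ref{adm}). There is a set
$\Nn\subset[0,\infty[$ with $|\Nn\cap[0,T]|=O(T^\delta)$ for every $\delta>0$
and with the following property. Every sequence $t_n\to\infty$ outside $\Nn$
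has a subsequence for which there is a steady state $f_*\in\F_N$, with
$d(f_*)\le K$, potential $U_*$ and density $\rho_*$, such that for all $R,S>0$:
\begin{itemize}
\item[(a)] $\sup_{|s|\le S}\bigl(\|U(t_n+s)-U_*\|_\infty
+\|\nabla U(t_n+s)-\nabla U_*\|_{L^2(B_R)}\bigr)\to0$;
\item[(b)] $\rho(t_n+\cdot)\to\rho_*$ and $j(t_n+\cdot)\to0$ in
$L^1([-S,S]\times B_R)$;
\item[(c)] $S_n^{-1}\int_0^{S_n}f(t_n+s)\,ds\to f_*$ weak-$*$ in $L^\infty$,
for suitable $S_n\to\infty$.
\end{itemize}
Moreover, for every $R>0$,
\begin{equation}\label{mean}
\lim_{T\to\infty}\frac1T\int_0^T\|\partial_t\nabla U(t)\|_{L^1(B_R)}\,dt=0 .
\end{equation}
\end{theorem}

\pf For $k=1,2,\ldots$ let $\Nn_k$ be the set of those $t\ge0$ for which
$\omega(t+s)>1/k$ for some $|s|\le k$. These sets increase with $k$, and they
are measurable since $\omega$ is lower semicontinuous. By Theorem~\ref{count}
there are $T_k\nearrow\infty$ such that $|\Nn_k\cap[0,T]|\le T^{1/k}$ for
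$T\ge T_k$. Then
\[
\Nn=\bigcup_k\Nn_k\cap[T_k,T_{k+1}[
\]
has the required size. If $t_n\in[T_k,T_{k+1}[\,\setminus\Nn$, we put
$S_n=\sqrt k$. Adding up at most $S_n+1$ increments of size $1/k$, we get
\begin{equation}\label{quiet}
\sup_{|s|\le S_n}\bigl(\|U(t_n+s)-U(t_n)\|_\infty
+\|\nabla U(t_n+s)-\nabla U(t_n)\|_2\bigr)\to0 .
\end{equation}

By Lemma~\ref{bounds}~(b) and the Arzel\`a-Ascoli theorem, a subsequence of
$\phi(t_n)$ converges uniformly on $\R^3$ to some $\phi_*$. Let
$U_*=U_0+\phi_*$. By Helly's theorem we may assume that the monotone functions
$m(t_n,\cdot)$ converge pointwise. The bound $|\nabla U|\le Cr^{-4/5}$ then
gives $\nabla U(t_n)\to\nabla U_*$ in $L^2(B_R)$. Together with (\ref{quiet})
this proves (a), even with $S_n$ in place of $S$.

Let $\bar f_n$ denote the average in (c). Along a further subsequence
$\bar f_n\to f_*$ weak-$*$. By convexity and lower semicontinuity,
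$f_*\in\F_N$ and $d(f_*)\le K$. Averaging the Vlasov equation gives
\[
v\cdot\nabla_x\bar f_n-{\rm div}_v\Bigl(\frac1{S_n}\int_0^{S_n}
(f\,\nabla U)(t_n+s)\,ds\Bigr)=\frac{f(t_n)-f(t_n+S_n)}{S_n}.
\]
Since $f$ is bounded and the fields converge in $L^2_{\rm loc}$, the limit is
$v\cdot\nabla_xf_*-{\rm div}_v(f_*\nabla U_*)=0$. Lemma~\ref{bounds}~(a) shows
that
\begin{equation}\label{tail}
\int_{B_R}\int_{|v|\ge W}(1+|v|)f\,dv\,dx\le C_R/W,\qquad W\ge1 .
\end{equation}
Hence $\rho_{\bar f_n}\to\rho_*=\int f_*dv$ in distributions, and
$\Delta U_*=4\pi\rho_*$. This proves (c).

For (b) we use the averaging lemma of DiPerna and Lions \cite{DL}: if $f_n$
and $F_n$ are bounded in $L^2_{\rm loc}(\R\times\R^6)$ and
$(\partial_t+v\cdot\nabla_x)f_n={\rm div}_vF_n$, then $\int f_n\zeta(v)\,dv$
is precompact in $L^2_{\rm loc}(\R\times\R^3)$ for each
$\zeta\in C_c^\infty(\R^3)$. We apply it to $f_n=f(t_n+\cdot)$ and
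$F_n=f_n\nabla U(t_n+\cdot)$. In view of (\ref{tail}), $\rho(t_n+\cdot)$ and
$j(t_n+\cdot)$ are precompact in $L^1_{\rm loc}$. Their limits are identified
by (a), because $4\pi\rho=\Delta U$ and $4\pi j=-\partial_t\nabla U$.

Finally, $\int_0^1\|j(t+s)\|_{L^1(B_R)}ds$ is a bounded function of $t$. By
(b) it tends to zero as $t\to\infty$ outside $\Nn$. Since $\Nn$ has density
zero, (\ref{mean}) follows.\qed

Up to the choice of norm, (\ref{mean}) is the damping property which
\cite{HRSS} studies for the linearized system.

\section{A Galaxy in a Tenuous Halo}

Let $\mathring g\ge0$ be bounded, symmetric and compactly supported. For every
$a>0$ the datum $f_0+\mathring g$ is admissible, so Theorems~\ref{count}
and~\ref{relax} apply to it. We write the solution as $f=g+h$, where $g$ and
$h$ are obtained by transporting $\mathring g$ and $f_0$ with the flow. Let
\[
\Ha(g)=\frac12\iint|v|^2g\,dv\,dx-\frac1{8\pi}\|\nabla V_g\|_2^2,\qquad
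V_g=-\frac1{|\cdot|}*\rho_g ,
\]
be the energy of the galaxy alone. We show that the halo does not achieve
relaxation by heating or dissolving the galaxy.

\begin{theorem}\label{halo}
In this situation
\[
\limsup_{a\to0}\ \sup_{t\in\R}\Ha(g(t))\le\Ha(\mathring g).
\]
If $\Ha(\mathring g)<0$, there are $R,c>0$ such that $m_{g(t)}(R)\ge c$ for
all $t$ and all sufficiently small $a$. Each steady state $f_*$ in
Theorem~\ref{relax} then has mass at least $c$ in $B_R$, whereas
$m_0(R)\le4\pi aR$.
\end{theorem}

\pf Constants now depend only on $\mathring g$ and $\chi$. The support of
$g(t)$ is compact, and
$\frac d{dt}\iint Eg=-\iint w\,\partial_r\phi\,g$. Adding (\ref{dent}) and
subtracting (\ref{dfield}), we get
\begin{equation}\label{two}
d(h)+\iint Eg\,dv\,dx-\frac1{8\pi}\|\nabla\phi\|_2^2
=\Ha(\mathring g)+\int U_0\,\rho_{\mathring g}\,dx\le\Ha(\mathring g)+Ca ,
\end{equation}
since $\rho_0\le Ca$ implies $U_0\le Car^2$.

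Let $0<\kappa\le1$. For $a\le1$ we have $h(t)\in\F_1$. By Lemma~\ref{lower},
$\|\nabla\phi_h\|_2^2\le\kappa\,d(h)$ once $a$ is sufficiently small in terms
of $\kappa$. As $\phi=V_g+\phi_h$,
\[
\|\nabla\phi\|_2^2\le(1+\sqrt\kappa)\|\nabla V_g\|_2^2+2\sqrt\kappa\,d(h).
\]
Since $U_0\ge0$, (\ref{two}) yields
\begin{equation}\label{last}
\Ha(g(t))\le\Ha(\mathring g)+Ca+\frac{\sqrt\kappa}{8\pi}\|\nabla V_{g(t)}\|_2^2 .
\end{equation}
The norms $\|g\|_1$ and $\|g\|_\infty$ are conserved. So the standard
interpolation inequality
\[
\|\nabla V_g\|_2^2\le C\|g\|_1^{7/6}\|g\|_\infty^{1/3}
\Bigl(\iint|v|^2g\,dv\,dx\Bigr)^{1/2}
\]
and (\ref{last}) bound the kinetic energy of $g$ and $\|\nabla V_g\|_2$,
uniformly in $t$ and small $a$. Since $\kappa$ is arbitrary, the first claim
follows.

The kinetic energy bound also gives $m_g\le Cr^{6/5}$. If
$\Ha(\mathring g)<0$ and $a$ is small, then
\[
|\Ha(\mathring g)|\le\frac1{4\pi}\|\nabla V_g\|_2^2
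=\int_0^\infty\frac{m_g^2}{r^2}\,dr
\le CR^{1/5}m_g(R)+\frac{\|\mathring g\|_1^2}R .
\]
For large $R$ this gives $m_g(R)\ge c$. The bound passes to $f_*$ by
Theorem~\ref{relax}~(b).\qed

\noindent
{\bf Remark:} The flow conserves every Casimir functional $\iint Q(g,L)$ of
the galaxy. Suppose that $\mathring g$ nearly minimizes one of the
energy-Casimir functionals of \cite{GR} at fixed mass. By Theorem~\ref{halo}
the same is true of $g(t)$ for all $t$, provided $a$ is small. By the
compactness of minimizing sequences \cite[Theorem 1]{GR}, the field of $g(t)$
then stays close in $L^2$ to the set of fields of minimizers. Thus a
sufficiently tenuous halo preserves the stability of these galaxies, and it
damps the oscillations of the system in the sense of Theorems~\ref{count}
and~\ref{relax}.

\end{document}
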